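\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\en}{\mathfrak e}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tO}{\widetilde O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Interior condensation in the Keller--Segel system]
{Interior condensation patterns and mass quantization for large mass steady states of the Keller--Segel system}
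\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of
$$-\Delta u+u=\la e^u\ \text{ in }\Om,\qquad \pa_\nu u=0\ \text{ on }\pa\Om,$$
whose mass $\int_\Om\la e^u$ diverges as $\la\to0$. Here $\Om$ is an arbitrary smooth bounded planar domain. We prove that there is a continuum of limit patterns in which a positive fraction of the mass condenses on smooth interior curves. The corresponding solutions exist for all small $\la$, with no assumption of symmetry, topology, nondegeneracy or non-resonance. We show that the largest possible number of interior spikes is asymptotic to $|\Om||\ln\la|/8\pi$. We also prove that every large mass limit consists of boundary layers, interior curves and a bulk part, and that the mass stays quantized up to a sharp threshold of order $|\ln\la|$.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

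In the chemotaxis model of Keller and Segel \cite{KS}, cells of density $v$ diffuse and drift up the gradient of a substance of concentration $u$, which they produce themselves:
$$
v_t=\Delta v-\nabla\cdot(v\nabla u),\quad \tau u_t=\Delta u-u+v\ \text{ in }\Om,\qquad \pa_\nu u=\pa_\nu v=0\ \text{ on }\pa\Om .
$$
Throughout, $\Om$ is a bounded smooth domain of $\R^2$. At equilibrium the flux $\nabla v-v\nabla u$ vanishes. Hence the steady states are the pairs $(u,\la e^u)$, where $\la>0$ and
\begin{equation}\label{pb}
-\Delta u+u=\la e^u\ \text{ in }\Om,\qquad \pa_\nu u=0\ \text{ on }\pa\Om .
\end{equation}
We are interested in small $\la$, and we set
$$L=|\ln\la|,\qquad M=\int_\Om\la e^u=\int_\Om u .$$
The number $M$ is the total mass of cells. Jensen's inequality gives $M/|\Om|\ge\la e^{M/|\Om|}$, so that
\begin{equation}\label{jensen}
M\le(1+o(1))\,|\Om|\,L\qquad\text{as }\la\to0 .
\end{equation}

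The case of bounded mass is well understood. Blow-up takes place at finitely many points, which carry mass $8\pi$ in the interior and $4\pi$ on the boundary \cite{SS1,WW}. Solutions with any fixed number of such spikes exist in every domain \cite{DW}.

Much less is known when $M\to\infty$. Pistoia and Vaira \cite{PV} found radial solutions in a ball whose mass has order $L$ and condenses on the boundary. Del Pino, Pistoia and Vaira \cite{DPV} constructed this boundary layer in a general planar domain, along a sequence of non-resonant values of $\la$. For their solutions $u/L$ tends to the solution $\mathcal U_0$ of $\Delta\mathcal U_0=\mathcal U_0$ with $\mathcal U_0=1$ on $\pa\Om$. Interior layers, and layers coexisting with a spike, have been obtained in the radial setting \cite{BCN1,BCN2,BCR}. For the Liouville equation with Dirichlet condition, an interior layer was built in \cite{KPV} in doubly connected domains, where a conformal map onto an annulus provides the curve. Kowalczyk, Pistoia, Rybka and Vaira \cite{KPRV} derived formally the free boundary problems that interior layers should satisfy, for \eqref{pb} and for the mean field equation. To our knowledge, no solution of \eqref{pb} condensing on an interior curve was known in a domain without symmetry, and there was no description of an arbitrary family with $M\to\infty$. This paper addresses both questions.

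Let us first see what to expect in the limit. Let $G$ be the Neumann Green function of $-\Delta+1$. The potential and the energy of a measure $\mu$ on $\overline\Om$ are
$$U_\mu(x)=\int G(x,y)\,d\mu(y),\qquad \cE(\mu)=\iint G\,d\mu\,d\mu .$$
For a Lipschitz vector field $X$ tangent to $\pa\Om$, the kernel $k_X(x,y)=X(x)\cdot\nabla_xG+X(y)\cdot\nabla_yG$ is bounded. The density $v=\la e^u$ satisfies $\nabla v=v\nabla u$, and therefore
$$\iint k_X(x,y)\,v(x)v(y)\,dx\,dy=-2\int_\Om v\,\dv X .$$
The left side is quadratic in the mass and the right side is linear. So a limit $\mu$ of $v/M$ should satisfy
\begin{equation}\label{stat}
\iint k_X\,d\mu\,d\mu=0\qquad\text{for all such }X .
\end{equation}
We call \emph{stationary} a probability measure on $\overline\Om$ which has no atoms and satisfies \eqref{stat}. Since $\int_\Om U_\mu=1$, every probability measure of finite energy satisfies
\begin{equation}\label{excess}
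\cE(\mu)=\en_0+\int_\Om|\nabla U_\mu|^2+(U_\mu-\en_0)^2,\qquad \en_0:=\frac1{|\Om|}.
\end{equation}
Thus the uniform measure is the only minimizer of $\cE$. Our first result describes the possible limits.

\begin{theorem}\label{limits}
{\rm(i)} Let $\mu$ be stationary and $U=U_\mu$. Then $U$ is Lipschitz and $|\nabla U|$ is continuous on $\overline\Om$. If $\cZ$ is the zero set of $|\nabla U|$, then
\begin{equation}\label{decomp}
\mu=U\one_{\cZ}\,dx+2|\nabla U|\,\mathcal H^1|_\Gamma+|\nabla U|\,\mathcal H^1|_{\Gamma_0}.
\end{equation}
Here $\Gamma_0$ is an open subset of $\pa\Om\setminus\cZ$. The set $\Gamma$ is a smooth one-dimensional submanifold, closed in $\Om\setminus\cZ$, which meets $\pa\Om\setminus\cZ$ only orthogonally. The function $U$ is locally constant on $\Gamma\cup\Gamma_0$ and has equal slopes on the two sides of $\Gamma$. For a constant $c=c(\Om)>0$,
\begin{equation}\label{curvemass}
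\kappa(\mu):=\frac1{\max U}\ge c,\qquad \mu(\Gamma\cup\Gamma_0)\ge c\,\big(\cE(\mu)-\en_0\big).
\end{equation}

{\rm(ii)} Every sequence of solutions of \eqref{pb} with $\la\to0$ and $M\to\infty$ has a subsequence along which
$$M^{-1}\la e^u\rightharpoonup\mu,\qquad u/M\to U_\mu\ \text{ in }L^p(\Om)\text{ for all }p<\infty,$$
where $\mu$ is stationary and $\limsup M/L\le\kappa(\mu)$.
\end{theorem}

We write $\kappa_*>0$ for the infimum of $\kappa(\mu)$ over all stationary measures. Note that $\kappa(\mu)\le|\Om|$. The pattern of \cite{DPV} is the third term of \eqref{decomp}. Our main result is that the second term occurs in every domain, in uncountably many ways.

We say that a family of solutions has $m=m(\la)$ \emph{interior spikes} if, for some $\gamma>0$,
\begin{equation}\label{spikes}
u(x)=\sum_{i=1}^m\Big[8\pi G(x,\xi_i)-2\ln\Big(1+\frac{\delta_i^2}{|x-\xi_i|^2}\Big)\Big]+O(\la^\gamma)\quad\text{uniformly in }\Om .
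\end{equation}
Here $0<\delta_i\le\la^\gamma$, and the points $\xi_i\in\Om$ are at distance at least $L^{-3}$ from each other and from $\pa\Om$. Integrating \eqref{spikes} gives $M=8\pi m+o(1)$. Let $\en_1$ be the least energy of a probability measure on $\overline\Om$ carried by a straight line. By compactness and \eqref{excess}, $\en_0<\en_1<\infty$.

\begin{theorem}\label{main}
Let $\Om\subset\R^2$ be any smooth bounded domain and let $\en\in[\en_0,\en_1]$. The set $\mathcal S_\en$ of stationary measures with $\cE(\mu)=\en$ and $\Gamma_0=\emptyset$ is not empty. Let
$$0<\kappa<\inf_{\mu\in\mathcal S_\en}\kappa(\mu),$$
for instance $0<\kappa<\kappa_*$. Then for every small $\la$ problem \eqref{pb} has a solution $u_\la$ with $\lfloor\kappa L/8\pi\rfloor$ interior spikes, and every sequence $\la\to0$ has a subsequence along which
$$\frac{\la e^{u_\la}}{|\ln\la|}\rightharpoonup\kappa\mu,\qquad\frac{u_\la}{|\ln\la|}\to\kappa U_\mu\ \text{ in }L^p(\Om)\text{ for all }p<\infty,\qquad\text{with }\mu\in\mathcal S_\en .$$
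In particular, if $\en>\en_0$, a fraction at least $c(\en-\en_0)$ of the mass condenses on smooth interior curves, and no mass condenses on $\pa\Om$.
\end{theorem}

Different values of $\en$ give different patterns. At the lowest level $\en_0$ the spikes fill the domain evenly, and we obtain the optimal range for the number of interior spikes in \cite{DW}.

\begin{theorem}\label{count}
Let $\eta>0$. For all small $\la$ and every integer $m$ with
$$1\le m\le(1-\eta)\frac{|\Om|}{8\pi}|\ln\la|,$$
problem \eqref{pb} has a solution with $m$ interior spikes. By \eqref{jensen}, the constant $|\Om|/8\pi$ is optimal. Moreover, \eqref{pb} has at least $c|\ln\la|^2$ solutions, where $c=c(\Om)>0$.
\end{theorem}

For the Lin--Ni--Takagi problem, the order of magnitude of the largest number of spikes was studied in \cite{LNW,AWZ}. Our last result says that below the threshold $\kappa(\mu)$ there is no way to condense other than by spikes. It extends the quantization of \cite{SS1,WW} to unbounded mass.

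\begin{theorem}\label{quant}
In Theorem \ref{limits}{\rm(ii)}, suppose that $\limsup M/L<\kappa(\mu)$. Then there is $\gamma>0$ such that the following holds far enough along the subsequence. There are disjoint discs of radius at most $\la^\gamma$, $k$ of them contained in $\Om$ and $l$ of them centered on $\pa\Om$, outside which $\la e^u\le\la^\gamma$. They carry mass $8\pi+O(\la^\gamma)$ and $4\pi+O(\la^\gamma)$ respectively, and
$$|M-4\pi(2k+l)|\le\la^\gamma .$$
\end{theorem}

The hypothesis cannot be dropped in any domain. Indeed, the large constant solution of \eqref{pb} has $M/L\to|\Om|=\kappa(\mu)$, and its mass takes all large values. The boundary layer of \cite{DPV} also lies exactly at the threshold.

We stress one limitation. The measures in Theorem \ref{main} may have an absolutely continuous part besides their curves, and we do not prove that every domain has a pattern made of interior curves alone. Remark \ref{axis} gives one when $\Om$ has an axis of symmetry.

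In the interior of $\Om$, measures satisfying \eqref{stat} also arise as limiting Ginzburg--Landau vorticities. Their structure was found by Sandier and Serfaty \cite{SaSe} and Rodiac \cite{Ro}, and the interior part of Theorem \ref{limits}(i) is essentially theirs. We give a proof because we need the result up to the boundary. For the logarithmic kernel, related critical measures are studied in \cite{MR,GH}. The symmetrized kernel $k_X$ is a standard tool for the Keller--Segel system \cite{SS2}.

The proofs rest on a virial estimate with a multiplier of Morawetz type (Section \ref{s2}). It applies both to solutions of \eqref{pb} and to critical points of the Coulomb energy $E$ of $m$ particles, and it leads to Theorems \ref{limits} and \ref{quant}. To construct solutions we add a small remainder to a sum of $m\sim L$ bubbles (Sections \ref{s4} and \ref{s5}). The scheme is the Lyapunov--Schmidt reduction of \cite{DKM,EGP,DW}. The point here is that the errors are powers of $\la$, whereas the linear theory (Section \ref{s7}) loses only powers of $L$.

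It then remains to find critical points of $E$ far above its minimum (Section \ref{s6}). In \cite{DKM} the min-max comes from turning the points around a hole of the domain. We turn the particles around each other, as in the classical description of the homology of configuration spaces \cite{FH}. Linking one more particle raises the min-max value by at most $Cm$, while linking all of them forces an aligned configuration. So the critical values of $E/m^2$ become dense in $[\en_0,\en_1]$.

\section{The limit patterns}\label{s2}

\subsection{The problem on the doubled domain}
Let $\Sigma$ be obtained by gluing two copies of $\overline\Om$ along $\pa\Om$, and let $x\mapsto x^*$ exchange the copies. Near a boundary point we map $\Om$ conformally onto a half disc, smoothly up to the boundary, and extend this chart by reflection. Then $\Sigma$ is a compact Riemann surface. In each chart the Euclidean metric reads $a(z)|dz|^2$, with $a$ positive and Lipschitz. We write $d$ and $B_r(x)$ for the distance and the balls of $\Sigma$, and $D_r$ for coordinate discs. We fix finitely many charts, each defined on a neighborhood of $\overline{D_4}$, whose discs $D_1$ cover $\Sigma$.

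Functions on $\overline\Om$ are extended evenly, and for a measure $\nu$ we put $\hat\nu=\nu+\nu^*$. If $\hat G$ is the Green function of $-\Delta+1$ on $\Sigma$, then $G(x,y)=\hat G(x,y)+\hat G(x,y^*)$ and $U_\nu=\int\hat G\,d\hat\nu$. The function $\hat G$ is positive, symmetric and $C^1$ off the diagonal. In a chart,
\begin{equation}\label{green}
\hat G(z,w)=-\frac1{2\pi}\ln|z-w|+\mathcal R(z,w),\qquad\mathcal R\in C^1,
\end{equation}
because $\Delta_z\mathcal R=a\hat G$ depends continuously on $w$ in every $L^p$. In particular $G(x,y)$ is comparable to $1+|\ln|x-y||$. The regular part $H(x,y)=G(x,y)+\frac1{2\pi}\ln|x-y|$ satisfies
\begin{equation}\label{robin}
H(x,x)=\hat G(x,x^*)+\hat H(x)\ \text{ with }\hat H\text{ Lipschitz},\qquad|\nabla H(x,y)|\le\frac C{\dist(x,\pa\Om)},
\end{equation}
and $H(x,x)$ is smooth in $\Om$. For $s>0$ the kernel $\hat G_s=\hat G-\frac1{2\pi}\ln^+(s/d)$ is continuous on $\Sigma\times\Sigma$, and for every measure $\omega$ on $\Sigma$
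\begin{equation}\label{trunc}
\int\hat G(x,\cdot)\,d\omega=\int\hat G_s(x,\cdot)\,d\omega+\frac1{2\pi}\int_0^s\omega(B_t(x))\,\frac{dt}t .
\end{equation}

For a Lipschitz vector field $X$ on $\Sigma$ let $K_X(x,y)=X(x)\cdot\nabla_x\hat G+X(y)\cdot\nabla_y\hat G$. If $X$ is supported in the disc $D_3$ of a chart, then
\begin{equation}\label{kernel}
K_X(z,w)=-\frac1{2\pi}\,\frac{(X(z)-X(w))\cdot(z-w)}{|z-w|^2}+O(\|X\|_\infty)\qquad\text{for }z,w\in D_4,
\end{equation}
and $K_X=O(\|X\|_\infty)$ for all other pairs. So $K_X$ is bounded, and it is continuous off the diagonal. Condition \eqref{stat} is equivalent to $\iint K_X\,d\hat\mu\,d\hat\mu=0$ for all Lipschitz $X$ on $\Sigma$. Indeed, only the part of $X$ which is invariant under the reflection contributes, and the invariant fields are the extensions of the fields tangent to $\pa\Om$. If $u$ solves \eqref{pb} and $\nu=\la e^u\,dx$, integration by parts gives
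\begin{equation}\label{idsol}
\iint K_X\,d\hat\nu\,d\hat\nu=2\int X\cdot\nabla u\,d\hat\nu=-2\int\dv X\,d\hat\nu .
\end{equation}

We also need particle systems. Let $\mathcal C_m=\{\xi\in\Om^m:\xi_i\ne\xi_j\text{ for }i\ne j\}$. Given weights $q_i\in[1,\bar q]$, set
$$E_q(\xi)=\sum_{i\ne j}q_iq_jG(\xi_i,\xi_j)+\sum_iq_i^2H(\xi_i,\xi_i),\qquad h_i(\xi)=8\pi\Big(H(\xi_i,\xi_i)+\sum_{j\ne i}G(\xi_i,\xi_j)\Big).$$
We write $E$ when all the weights equal $1$, so that $\sum_ih_i=8\pi E$. These energies are smooth and have compact sublevel sets in $\mathcal C_m$. We call $\xi$ \emph{almost critical} if $|\nabla E_q(\xi)|\le1$. Put $\xi_{m+i}=\xi_i^*$ and $q_{m+i}=q_i$. By \eqref{robin}, an almost critical configuration satisfies
\begin{equation}\label{force}
\sum_{j\le2m,\ j\ne i}q_j\nabla_x\hat G(\xi_i,\xi_j)=O(1)\qquad(1\le i\le2m),
\end{equation}
and hence
\begin{equation}\label{idpart}
\sum_{i,j\le2m,\ i\ne j}q_iq_jK_X(\xi_i,\xi_j)=O(m\|X\|_\infty).
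\end{equation}

\subsection{The virial estimate}

\begin{lemma}\label{growth}
The following bounds hold for all balls $B_r\subset\Sigma$. The constants depend only on $\Om$ and, in {\rm(c)}, on $\bar q$.
\begin{itemize}
\item[(a)] If $u$ solves \eqref{pb} and $\nu=\la e^u\,dx$, then $\hat\nu(B_r)\le C(1+M\sqrt r)$.
\item[(b)] If $\mu$ is stationary, then $\hat\mu(B_r)\le C\sqrt r$.
\item[(c)] If $\xi$ is almost critical, $B_r$ contains at most $1+Cm\sqrt r$ of the points $\xi_1,\dots,\xi_{2m}$. These points are at mutual distances at least $cm^{-2}$, and $h_i(\xi)\le Cm$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to consider a coordinate disc $D=D_r(p)$ with $p\in D_1$ and $r\le1$. Let $\chi$ be a cut-off function equal to $1$ on $D_2$ and supported in $D_3$, and let
$$X=\chi Y,\qquad Y(z)=\frac{z-p}{\sqrt{r^2+|z-p|^2}} .$$
The field $Y$ is the gradient of a convex function, $|Y|\le1$, and its differential is at least $c/r$ on $D$. We write $X(z)-X(w)=\chi(z)(Y(z)-Y(w))+(\chi(z)-\chi(w))Y(w)$ in \eqref{kernel} and get
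\begin{equation}\label{morawetz}
-K_X\ge\frac cr\,\one_{D\times D}-C .
\end{equation}
This proves (b). If $D$ contains $N$ of the $2m$ points, \eqref{idpart} and \eqref{morawetz} give $N(N-1)\le Cm^2r$. The first two claims of (c) follow. The third follows from \eqref{robin} and \eqref{trunc}, applied to the points other than $\xi_i$.

For (a), let $\Lambda=\sup\hat\nu(B_t(x))/(1+M\sqrt t)$, the supremum being over all balls. It is finite. Since $|\dv X|\le C/(r+|z-p|)$, \eqref{idsol} and \eqref{morawetz} give
$$\hat\nu(D)^2\le CM^2r+C\sum_{j\ge0}2^{-j}\Lambda\big(1+M\sqrt{2^jr}\big)\le C(1+\Lambda)(1+M\sqrt r)^2 .$$
Thus $\Lambda^2\le C(1+\Lambda)$, and $\Lambda\le C$.
\end{proof}

\subsection{The structure of stationary measures}

\begin{proof}[Proof of Theorem \ref{limits}{\rm(i)}]
\emph{Step 1: an equation for $(\pa U)^2$.} By Lemma \ref{growth}(b) and \eqref{trunc}, $U$ is continuous and $U\le C$. This is the first bound in \eqref{curvemass}. It also shows that $\hat\mu\in H^{-1}(\Sigma)$ and $\|U\|_{H^1}\le C$. Let $X$ be smooth and supported in a chart. If $\omega$ is a measure on $\Sigma$ with smooth density and potential $V$, then
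\begin{align*}
\frac12\iint K_X\,d\omega\,d\omega&=\int(-\Delta V+aV)\,X\cdot\nabla V\,dz\\
&=\int\Big[\big(\pa_jV\pa_kV-\tfrac12|\nabla V|^2\delta_{jk}\big)\pa_jX^k+aV\,X\cdot\nabla V\Big]dz .
\end{align*}
Mollifying in charts, we approximate $\hat\mu$ by such measures, weakly and in $H^{-1}$. Since $\hat\mu$ has no atoms, the left side tends to $0$. So the last integral vanishes for $V=U$. In complex notation this reads
\begin{equation}\label{hopf}
\bar\pa Q=\tfrac12\,aU\,\pa U,\qquad Q:=(\pa U)^2 .
\end{equation}
The right side is in $L^2$, so $Q\in W^{1,2}_{loc}$. Then $\nabla U\in L^p_{loc}$, and so $Q\in W^{1,p}_{loc}$, for all $p<\infty$. Hence $|\nabla U|$ is continuous and bounded by a constant depending only on $\Om$.

\emph{Step 2: points outside $\cZ$.} Near a point where $Q\ne0$, choose a continuous square root $\sqrt Q$. Then $\pa U=\mathsf s\sqrt Q$ with $\mathsf s=\pm1$ measurable, and $\bar\pa\sqrt Q=\frac14\mathsf saU$ by \eqref{hopf}. As this is real, $\sqrt Q=\pa V$ for a real function $V\in W^{2,p}$ with
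$$\nabla V\ne0,\qquad\nabla U=\mathsf s\nabla V,\qquad\Delta V=\mathsf s\,aU .$$
Taking $V$ as a coordinate, we see that $U=f(V)$, with $f$ Lipschitz and $f'(V)=\mathsf s$. For a Lipschitz test function $\varphi$ put
$$I_\varphi(t)=\int_{\{V<t\}}\dv(\varphi\nabla V)\,dz=\int_{\{V=t\}}\varphi\,|\nabla V|\,d\mathcal H^1 .$$
This is a Lipschitz function of $t$, and
$$\int\varphi\,d\hat\mu=\int(\nabla U\cdot\nabla\varphi+aU\varphi)\,dz=\int f'(V)\dv(\varphi\nabla V)\,dz=\int f'(t)\,I_\varphi'(t)\,dt .$$
Fix $\varphi_0\ge0$, positive at our point. The choice $\varphi=\varphi_0\,\psi(V)/I_{\varphi_0}(V)$ gives $I_\varphi=\psi$, for any $\psi\ge0$ with small support. As $\hat\mu\ge0$, $f'$ is nonincreasing. So near our point either $\hat\mu=0$ or, after adding a constant to $V$,
\begin{equation}\label{ridge}
U=\theta-|V|,\qquad\hat\mu=2|\nabla V|\,\mathcal H^1|_{\{V=0\}},\qquad\theta\ \text{constant}.
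\end{equation}

Suppose \eqref{ridge} holds at a point of $\pa\Om$ where $V=0$. Since $U$ is even, $V$ is odd or even. If it is odd, $\{V=0\}$ is an arc of $\pa\Om$, on which $\mu=\hat\mu/2$. If it is even, $\{V=0\}$ crosses $\pa\Om$ orthogonally. In $\Om$ we have $-\Delta V+V=\theta\sign V$. Writing the level sets $\{V=t\}$ as graphs $x_2=\psi(x_1,t)$, we find
$$(1+\psi_1^2)\psi_{tt}-2\psi_1\psi_t\psi_{1t}+\psi_t^2\psi_{11}=-\psi_t^3\,(t-\theta\sign t).$$
This elliptic equation is discontinuous only in $t$. Difference quotients in $x_1$ and $W^{2,p}$ estimates show that $\psi(\cdot,0)$ is smooth.

\emph{Step 3: the set $\cZ$.} For $t>0$ the form $(w_1dw_2-w_2dw_1)/(\sqrt t+\sqrt{t+|w|^2})$ has norm at most $1$, and its differential is $(t+|w|^2)^{-1/2}dw_1\wedge dw_2$. Pulling it back by $Q$ gives, for a cut-off function $\varphi\ge0$,
$$\int\varphi\,\frac{|\pa Q|^2-|\bar\pa Q|^2}{\sqrt{t+|Q|^2}}\,dz\le C\int|\nabla\varphi||\nabla Q|\,dz .$$
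By \eqref{hopf}, $|\bar\pa Q|^2\le C|Q|$. Letting $t\to0$ we conclude that $g=|Q|^{1/2}=\frac12|\nabla U|$ belongs to $H^1_{loc}$. Let $\zeta$ be smooth, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For every test function $\varphi$,
$$\Big|\int\varphi\,\zeta(g/t)\,(d\hat\mu-aU\,dz)\Big|=\Big|\int\nabla U\cdot\nabla\big(\varphi\,\zeta(g/t)\big)\,dz\Big|\le C_\varphi\Big(t+\int_{\{0<g<t\}}|\nabla g|\,dz\Big),$$
where the last integral is over the support of $\varphi$. The right side tends to $0$ with $t$. So $\hat\mu=aU\,dz$ on $\cZ$, and \eqref{decomp} is proved.

\emph{Step 4: the mass of the curves.} Since $\mu(\overline\Om)=\int_\Om U$ and $U\ge\inf G>0$, \eqref{decomp} gives
$$\mu(\Gamma\cup\Gamma_0)=\int_{\Om\setminus\cZ}U\ge c\,|\Om\setminus\cZ|\ge c\int_\Om|\nabla U|^2 .$$
We conclude by \eqref{excess} and Poincar\'e's inequality.
\end{proof}

\begin{remark}
If $\Om$ is simply connected, the profile of \cite{DPV} is the only stationary one carried by $\pa\Om$. Indeed, in that case $\Delta U=U$ in $\Om$. By Hopf's lemma the maximum points of $U$ are not in $\cZ$, so by Step 2 they lie in $\Gamma_0$. They therefore form an open and closed subset of $\pa\Om$, and $U$ is a multiple of $\mathcal U_0$.
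\end{remark}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{limits}{\rm(ii)}]
Along a subsequence $\nu/M\rightharpoonup\mu$, and then $u/M\to U_\mu$ in every $L^p$, $p<\infty$. By Lemma \ref{growth}(a), $\mu$ has no atoms. So the diagonal is a null set for $\hat\mu\otimes\hat\mu$, and we may divide \eqref{idsol} by $M^2$ and pass to the limit. Thus $\mu$ is stationary. Suppose that $M\max U_\mu>(1+2\eta)L$ along a subsequence, with $\eta>0$. Then $u>(1+\eta)L$ on sets of measure bounded below. Hence $M\ge c\la^{-\eta}$, contradicting \eqref{jensen}.
\end{proof}

\begin{lemma}\label{partlim}
Consider almost critical configurations of $E$ with $m\to\infty$ and $\mu_m=\frac1m\sum_{i\le m}\delta_{\xi_i}\rightharpoonup\mu$. Then $\mu$ is stationary, $\Gamma_0=\emptyset$, and
$$\max_i\Big|\frac{h_i(\xi)}{8\pi m}-U_\mu(\xi_i)\Big|\to0,\qquad\frac{E(\xi)}{m^2}\to\cE(\mu).$$
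\end{lemma}

\begin{proof}
By Lemma \ref{growth}(c), $\mu$ has no atoms, and \eqref{idpart} shows that it is stationary. By the same lemma and \eqref{trunc}, for fixed $s$,
$$\frac{h_i}{8\pi m}=\int\hat G_s(\xi_i,\cdot)\,d\hat\mu_m+O(\sqrt s)+o(1)=U_\mu(\xi_i)+O(\sqrt s)+o(1)$$
uniformly in $i$. This gives the first limit, and averaging over $i$ gives the second.

Suppose that $p\in\Gamma_0$. Choose a small symmetric chart $z=x+iy$ centered at $p$, in whose closure $\hat\mu$ is carried by $\{y=0\}$. Let $\chi\ge0$ be a cut-off function in this chart with $\chi(p)=1$, and put $\chi_i=\chi(z_i)$. We multiply the $y$ component of \eqref{force} by $\chi_i^2$ and sum over the particles with $y_i>0$. The terms coming from $\mathcal R$ and from the points outside the chart add up to $m\sum_i\chi_i^2\,\pa_yg_m(z_i)+O(m)$. Here the functions $g_m$ are even in $y$ and relatively compact in $C^1$. As $\mu_m$ concentrates on $\{y=0\}$, this is $o(m^2)$. Therefore
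$$\sum_{i\ne j}\chi_i^2\,\frac{y_i-y_j}{|z_i-z_j|^2}+\sum_{i,j}\chi_i^2\,\frac{y_i+y_j}{|z_i-\bar z_j|^2}=o(m^2),$$
where $i,j$ run over the particles in the upper half of the chart. After symmetrization, the first sum has the kernel $\frac12(\chi_i^2-\chi_j^2)(y_i-y_j)|z_i-z_j|^{-2}$. This is bounded and vanishes when both points are on the axis, so the first sum is $o(m^2)$. Since $\chi_i^2+\chi_j^2\ge2\chi_i\chi_j$, the second sum is at least
$$\sum_{i,j}\chi_i\chi_j\frac{y_i+y_j}{|z_i-\bar z_j|^2}=m^2\int_0^\infty\Big|\int\chi\,e^{itz}\,d\mu_m\Big|^2dt .$$
By Fatou's lemma, the Fourier transform of the nonzero measure $\chi\mu$ on the axis vanishes on $(0,\infty)$. This is impossible, since it is continuous and positive at $0$.
\end{proof}

\section{The quantization of the mass}\label{s3}

\begin{proof}[Proof of Theorem \ref{quant}]
Let $\nu=\la e^u\,dx$ and $r=\la^\gamma$, where $\gamma>0$ is to be chosen. Put
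$$v(x)=\frac1{2\pi}\int\ln^+\frac r{d(x,y)}\,d\hat\nu(y).$$

\emph{Step 1: an upper bound for $u$.} For fixed $s$, \eqref{trunc} and Lemma \ref{growth}(a) give
$$u(x)-v(x)=\int\hat G_s(x,\cdot)\,d\hat\nu+\frac1{2\pi}\int_r^s\hat\nu(B_t(x))\frac{dt}t\le M\big(\max U_\mu+o(1)\big)+C\gamma L+CM\sqrt s .$$
By the hypothesis, we can fix $s$, $\gamma$ and $\sigma>0$ such that the right side is at most $(1-\sigma)L$. Hence $\la e^u\le\la^\sigma e^v$.

\emph{Step 2: points of small mass.} Let $S=\{x\in\Sigma:\hat\nu(B_{2r}(x))>1\}$ and let $x\notin S$. We argue as in \cite{BM}. Jensen's inequality gives
$$\int_{B_r(x)}e^{2v}\le\sup_y\int_{B_r(x)}\max\Big\{1,\frac r{d(\cdot,y)}\Big\}^{1/\pi}\le Cr^2 .$$
So $\|\la e^u\|_{L^2(B_r(x))}\le Cr$, and $v(x)\le C$ by the Cauchy--Schwarz inequality. Thus
\begin{equation}\label{offS}
\la e^u\le C\la^\sigma\qquad\text{outside }S .
\end{equation}

\emph{Step 3: the mass of a cluster.} By Lemma \ref{growth}(a) and \eqref{jensen}, balls of radius $\la^{\gamma/2}$ have mass at most a constant $C_0$. Fix an integer $N>3C_0$, and put
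$$\tau=\frac\gamma{4N+4},\qquad t_j=\la^{\gamma-j\tau}\quad(0\le j\le2N+2).$$
Let $p\in S$ and $A_j=B_{t_{j+1}}(p)\setminus B_{t_j}(p)$. If $1\le j\le2N$ and $A_j$ meets $S$, then $A_{j-1}\cup A_j\cup A_{j+1}$ has mass greater than $1$. So fewer than $N$ of the annuli $A_1,\dots,A_{2N}$ meet $S$.

Suppose that $A_j$ does not meet $S$, and let $\mathfrak m=\hat\nu(B_{t_j}(p))\in(1,C_0]$. We use \eqref{idsol} with $X=\chi\cdot(z-p)$, where $\chi=1$ on $B_{t_j}(p)$, $\chi=0$ outside $B_{2t_j}(p)$ and $|\nabla\chi|\le C/t_j$. There are three kinds of pairs which contribute.
\begin{itemize}
\item If both points are in $B_{t_j}(p)$, then $K_X=-\frac1{2\pi}+O(t_j)$.
\item If one point is in $B_{t_j}(p)$ and the other is outside $B_{t_{j+1}}(p)$, then $K_X=O(\la^\tau)$.
\item The pairs with a point in $A_j$ contribute $O(M\la^\sigma)$ in total, by \eqref{offS}.
\end{itemize}
Moreover $\dv X=2+O(t_j)$ on $B_{t_j}(p)$. Hence $\mathfrak m^2/2\pi=4\mathfrak m+O(L\la^\sigma+L\la^\tau)$, and $\mathfrak m=8\pi+O(\la^{\gamma'})$ for some $\gamma'>0$. This applies to one index $j\le N$ and to one index $j\ge N+1$. By monotonicity,
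\begin{equation}\label{plateau}
\hat\nu(B_t(p))=8\pi+O(\la^{\gamma'})\qquad\text{for all }p\in S\text{ and }t_N\le t\le t_{N+1}.
\end{equation}

\emph{Step 4: conclusion.} By \eqref{plateau} and the definition of $S$, two points of $S$ are at distance either at most $2t_N$ or at least $t_{N+1}/2$. So $S$ splits into at most $2M$ well separated clusters, which the reflection permutes. An invariant cluster lies within $O(t_N)$ of a point of $\pa\Om$, and half of its mass is in $\Om$. The other clusters come in pairs and are at distance at least $t_{N+1}/4$ from $\pa\Om$. We take one disc of radius $\sqrt{t_Nt_{N+1}}$ for each invariant cluster and one for each pair. After decreasing $\gamma$, the theorem follows from \eqref{offS} and \eqref{plateau}.
\end{proof}

\section{The main term and the error estimate}\label{s4}

From now on $\sigma\in(0,1)$ is fixed, $\la$ is small, $1\le m\le|\Om|L$, and $\ve=\la^{\sigma/4}$. We write $A\lesssim B$, or $A=\tO(B)$, if $|A|\le L^CB$ with $C$ depending only on $\Om$ and $\sigma$. Sums of $m$ terms are harmless in this notation, and $\ve^\alpha L^C\to0$ for every $\alpha>0$. We write $\cG f=\int_\Om G(\cdot,y)f(y)\,dy$.

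\subsection{The main term}
The admissible configurations form the open set
$$\mathcal A=\big\{\xi\in\mathcal C_m:\ |\xi_i-\xi_j|>L^{-3}\ (i\ne j),\ \ \dist(\xi_i,\pa\Om)>L^{-3},\ \ h_i(\xi)<(1-\sigma)L\big\}.$$
For $\xi\in\mathcal A$ we define
$$8\delta_i^2=\la e^{h_i(\xi)},\qquad w_i(x)=\ln\frac{8\delta_i^2}{(\delta_i^2+|x-\xi_i|^2)^2},\qquad\rho_i=e^{w_i},\qquad\rho=\sum_i\rho_i,\qquad W=\cG\rho .$$
Then $c\sqrt\la\le\delta_i\le\ve^2$ and $|\nabla_\xi\ln\delta_i|\lesssim1$. The function $W$ is the main term. Put
$$r_0=L^{-4},\qquad u_0=8\pi\sum_iG(\cdot,\xi_i),\qquad\ell_i=2\ln\Big(1+\frac{\delta_i^2}{|x-\xi_i|^2}\Big),\qquad g_i=u_0+4\ln|x-\xi_i| .$$
We have $g_i(\xi_i)=h_i$ and $\nabla g_i(\xi_i)=4\pi\nabla_{\xi_i}E$. By \eqref{robin}, $|\nabla g_i|\le CL^4$ on $B_{2r_0}(\xi_i)$.

\begin{lemma}\label{expW}
We have $W=u_0-\sum_i\ell_i+\tO(\ve)$, with the error measured in $C^1(\overline\Om)$. On $B_{2r_0}(\xi_i)$,
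\begin{equation}\label{near}
W=w_i+L+v_i,\qquad|v_i|\le C,\qquad|v_i|\lesssim\ve+|x-\xi_i| .
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi=\cG\rho_i-8\pi G(\cdot,\xi_i)+\ell_i$ solves $-\Delta\psi+\psi=\ell_i$ in $\Om$, with $\pa_\nu\psi=\pa_\nu\ell_i$ on $\pa\Om$. Since $\|\ell_i\|_{L^4}\le C\delta_i^{1/2}$ and $\|\pa_\nu\ell_i\|_{C^1(\pa\Om)}\lesssim\delta_i^2$, the $W^{2,4}$ estimate gives the first claim. On $B_{2r_0}(\xi_i)$ it follows that $W=-2\ln(\delta_i^2+|x-\xi_i|^2)+g_i+\tO(\ve)$. By the choice of $\delta_i$, this is \eqref{near} with $v_i=g_i-h_i+\tO(\ve)$.
\end{proof}

We also need the functions
$$Z_0(y)=\frac{1-|y|^2}{1+|y|^2},\qquad Z_k(y)=\frac{2y_k}{1+|y|^2},\qquad Z_{ik}(x)=Z_k\Big(\frac{x-\xi_i}{\delta_i}\Big)\qquad(k=1,2).$$
Let $\rho_*=8(1+|y|^2)^{-2}$. Under stereographic projection $\rho_*\,dy$ is twice the area element of $S^2$, and $Z_0,Z_1,Z_2$ are the coordinate functions. So they span the bounded solutions of $\Delta Z+\rho_*Z=0$, and
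$$\int\rho_*Z_k=0,\qquad\int\rho_*Z_kZ_l=\frac{8\pi}3\,\delta_{kl}\qquad(k,l=0,1,2).$$
Let $\pa_{jl}$ denote the derivative with respect to the $l$-th coordinate of $\xi_j$. Then
\begin{equation}\label{dW}
\pa_{jl}W=\frac2{\delta_j}Z_{jl}+\tO(1)\qquad\text{uniformly in }\Om .
\end{equation}
Indeed, $\pa_{jl}\rho=2\delta_j^{-1}\rho_jZ_{jl}+\tO(\rho)$, and $\cG\rho=W\lesssim1$ by Lemma \ref{expW}. Moreover $\psi=\cG(\rho_jZ_{jl})-Z_{jl}$ solves $-\Delta\psi+\psi=-Z_{jl}$ with Neumann data $\tO(\delta_j)$. As $|Z_{jl}|\le2\delta_j/|x-\xi_j|$, we get $\psi=\tO(\delta_j)$.

\subsection{The error estimate}
Let $\|f\|_*=\sup_\Om|f|/(1+\rho)$. Since $\cG(1+\rho)=1+W$,
\begin{equation}\label{Gstar}
\|\cG f\|_\infty\lesssim\|f\|_* .
\end{equation}

\begin{lemma}\label{error}
The error $R=\la e^W-\rho$ satisfies $\|R\|_*\lesssim\ve$.
\end{lemma}

\begin{proof}
Outside $B_{r_0}(\xi_j)$ we have $\rho_j\lesssim\ve^4$. So on $B_{r_0}(\xi_i)$, \eqref{near} gives $|R|\lesssim\ve(1+\rho_i)+\rho_i|x-\xi_i|$. The last term is at most $\ve\rho_i$ if $|x-\xi_i|\le\ve$, and at most $8\delta_i^2\ve^{-3}\le8\ve$ otherwise. Outside the union of these discs, $\Delta u_0=u_0$, and $\pa_\nu u_0=0$ on $\pa\Om$. By the maximum principle $u_0\le\max_ih_i+C\ln L$ there. Hence $\la e^W\lesssim\la^\sigma=\ve^4$ there.
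\end{proof}

\section{The remainder term}\label{s5}

\subsection{The projected problem}
The following result is proved in Section \ref{s7}.

\begin{proposition}\label{linear}
For $\xi\in\mathcal A$ and $\psi\in C(\overline\Om)$ there are unique $\phi\in C(\overline\Om)$ and $c=(c_{ik})\in\R^{2m}$ such that
\begin{equation}\label{lin}
\phi=\cG\Big(\rho\phi+\sum_{i,k}c_{ik}\rho_iZ_{ik}\Big)+\psi,\qquad\int_\Om\rho_iZ_{ik}\phi=0\quad(1\le i\le m,\ k=1,2).
\end{equation}
They satisfy $\|\phi\|_\infty+|c|\lesssim\|\psi\|_\infty$.
\end{proposition}

We apply it with $\psi=\cG N(\phi)$, where
$$N(\phi)=\la e^{W+\phi}-\rho-\rho\phi=Re^\phi+\rho(e^\phi-1-\phi).$$
On the ball $\|\phi\|_\infty\le\ve^{2/3}$, Lemma \ref{error} and \eqref{Gstar} show that $\|\cG N(\phi)\|_\infty\lesssim\ve$, and that $\cG N$ has Lipschitz constant $\tO(\ve^{2/3})$. The contraction principle gives a unique fixed point in this ball. The function $u_\xi=W+\phi$ satisfies
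\begin{equation}\label{proj}
-\Delta u_\xi+u_\xi-\la e^{u_\xi}=\sum_{i,k}c_{ik}\rho_iZ_{ik}\ \text{ in }\Om,\qquad\pa_\nu u_\xi=0\ \text{ on }\pa\Om,\qquad\|\phi\|_\infty+|c|\lesssim\ve .
\end{equation}
By the implicit function theorem, $(\phi,c)$ is a $C^1$ function of $\xi\in\mathcal A$. Moreover
\begin{equation}\label{dens}
u_\xi=\cG f\quad\text{with}\quad\|f-\rho\|_*\lesssim\ve,\qquad\|\la e^{u_\xi}-\rho\|_*\lesssim\ve .
\end{equation}
By Lemma \ref{expW}, $u_\xi$ has the form \eqref{spikes}.

\subsection{The reduced energy}
Let $J(u)=\frac12\int_\Om(|\nabla u|^2+u^2)-\la\int_\Om e^u$, and define $F\in C^1(\mathcal A)$ by
$$J(u_\xi)=8\pi m\,(L+\ln8-2)-32\pi^2F(\xi).$$

\begin{proposition}\label{reduced}
On $\mathcal A$ we have $|F-E|+|\nabla F-\nabla E|\lesssim\ve$. If $\nabla F(\xi)=0$, then $u_\xi$ solves \eqref{pb}.
\end{proposition}

\begin{proof}
\emph{Step 1: the value.} By \eqref{dens}, $J(u_\xi)=\frac12\int_\Om\rho W-8\pi m+\tO(\ve)$. From \eqref{near} and $\int\rho_*\ln(1+|y|^2)=8\pi$ we get
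$$\int_\Om\rho_iW=8\pi(\ln8-2\ln\delta_i-2+L)+\tO(\ve)=8\pi(2L+2\ln8-2-h_i)+\tO(\ve).$$
Since $\sum_ih_i=8\pi E$, this gives $F=E+\tO(\ve)$.

\emph{Step 2: the gradient in terms of $c$.} Put $t_{ik}=c_{ik}/\delta_i$. By \eqref{proj},
$$\pa_{jl}J(u_\xi)=\sum_{i,k}c_{ik}\int_\Om\rho_iZ_{ik}\,(\pa_{jl}W+\pa_{jl}\phi).$$
For $i\ne j$ we have $\delta_j^{-1}\int\rho_i|Z_{jl}|\le2\int\rho_i/|x-\xi_j|\lesssim1$. So \eqref{dW} gives
$$\int_\Om\rho_iZ_{ik}\,\pa_{jl}W=\frac{16\pi}{3\delta_j}\,\delta_{ij}\delta_{kl}+\tO(1).$$
Differentiating the orthogonality conditions, we find
$$\int_\Om\rho_iZ_{ik}\,\pa_{jl}\phi=-\int_\Om\phi\,\pa_{jl}(\rho_iZ_{ik})=\tO(\ve/\delta_i).$$
Therefore
\begin{equation}\label{gradJ}
\nabla_\xi J(u_\xi)=\frac{16\pi}3\,t+\tO(\ve)|t| .
\end{equation}
In particular $\nabla F=0$ implies $c=0$.

\emph{Step 3: the value of $c$.} Write $u=u_\xi$. Let $\chi$ be a cut-off function equal to $1$ on $B_{r_0}(\xi_j)$ and supported in $B_{2r_0}(\xi_j)$. Multiplying \eqref{proj} by $\chi\,\pa u/\pa x_l$ we obtain
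\begin{equation}\label{poho}
\int\Big[\pa_lu\,\nabla u\cdot\nabla\chi-\Big(\frac{|\nabla u|^2+u^2}2-\la e^u\Big)\pa_l\chi\Big]=\sum_{i,k}c_{ik}\int\chi\rho_iZ_{ik}\,\pa_lu .
\end{equation}
On the support of $\nabla\chi$, \eqref{dens} and Lemma \ref{expW} give $\la e^u\lesssim\ve$ and $u=u_0+\tO(\ve)$ in $C^1$. So, up to $\tO(\ve)$, we may replace $u$ by $u_0$ on the left side and drop $\la e^u$. The resulting integral does not depend on the radius of the cut-off, because $\Delta u_0=u_0$ away from the poles. We shrink the radius and use $u_0=-4\ln|x-\xi_j|+g_j$. The integral is then found to be $8\pi\pa_lg_j(\xi_j)=32\pi^2\pa_{jl}E$.

On the right side of \eqref{poho}, the terms with $i\ne j$ are $\tO(\ve)$, since $\|\nabla u\|_{L^1}\lesssim1$. For $i=j$ we write $u=w_j+L+v$, where $|v|\lesssim\ve+|x-\xi_j|$, and note that $\pa_lw_j=-2Z_{jl}/\delta_j$. Integrating by parts in the term containing $v$, we get
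$$\int\chi\rho_jZ_{jk}\,\pa_lu=-\frac{16\pi}{3\delta_j}\,\delta_{kl}+\tO(\ve/\delta_j).$$
Thus $\frac{16\pi}3t=-32\pi^2\nabla E+\tO(\ve)(1+|t|)$. Since $|\nabla E|\lesssim1$ on $\mathcal A$, it follows that $|t|\lesssim1$. Now \eqref{gradJ} gives $\nabla F=\nabla E+\tO(\ve)$.
\end{proof}

\section{The reduced problem}\label{s6}

\subsection{A ladder of min-max values}
For $1\le n\le m$ let $\mathbb T^{n-1}=(S^1)^{n-1}$, where $\mathbb T^0$ is a point. Define
$$\Theta_n:\mathcal C_m\to\mathbb T^{n-1},\qquad\Theta_n(\xi)=\Big(\frac{\xi_2-\xi_1}{|\xi_2-\xi_1|},\dots,\frac{\xi_n-\xi_{n-1}}{|\xi_n-\xi_{n-1}|}\Big).$$
Let $\mathcal F_n$ be the class of continuous maps $\Phi:\mathbb T^{n-1}\to\mathcal C_m$ such that $\Theta_n\circ\Phi$ is homotopic to the identity. This class is invariant under homotopy. We set
$$\beta_n=\inf_{\Phi\in\mathcal F_n}\ \max_{\mathbb T^{n-1}}\,E\circ\Phi .$$

\begin{proposition}\label{ladder}
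The classes $\mathcal F_n$ are not empty, and $\beta_{n+1}\le\beta_n+Cm$ with $C=C(\Om)$. As $m\to\infty$,
$$\beta_1=(\en_0+o(1))\,m^2,\qquad\beta_m\ge(\en_1-o(1))\,m^2 .$$
\end{proposition}

\begin{proof}
\emph{Step 1: the two ends.} Suppose that $m\to\infty$ and $\mu_m=\frac1m\sum\delta_{\xi_i}\rightharpoonup\mu$. For every $T>0$,
$$E(\xi)\ge m^2\iint\min(G,T)\,d\mu_m\,d\mu_m-(T+C)m .$$
Hence $\liminf E/m^2\ge\cE(\mu)$. Now $\beta_1=\min E$, and the average of $E$ over $\Om^m$ is $\en_0m^2+O(m)$. This gives the first estimate. If $\Phi\in\mathcal F_m$, then $\Theta_m\circ\Phi$ has degree one, so it takes the value $(1,\dots,1)$. Thus the image of $\Phi$ contains a configuration lying on a straight line. This gives the second estimate.

\emph{Step 2: making a satellite.} Let $n<m$. Choose $C_1$ such that $H(x,x)+C_1\ge1$ in $\Om$, and put
$$P(\xi)=\sum_{j\ne n}G(\xi_n,\xi_j)+H(\xi_n,\xi_n)+C_1,\qquad\varrho(\xi)=\min\Big\{\dist(\xi_n,\pa\Om),\ \min_{j\ne n}|\xi_n-\xi_j|\Big\}.$$
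For $\omega\in S^1$, let $\xi^\omega\in\mathcal C_m$ be obtained from $\xi$ by replacing $\xi_{n+1}$ with $\xi'=\xi_n+\frac12\varrho(\xi)\omega$. Removing the old particle raises $E$ by at most $C_1$. The distances from $\xi'$ to $\pa\Om$ and to $\xi_j$, $j\ne n$, are at least half of those from $\xi_n$. Moreover $1+|\ln\varrho|\le CP$. By the logarithmic bounds on $G$ and $H$, there is a constant $\bar s=\bar s(\Om)$ such that
\begin{equation}\label{satellite}
E(\xi^\omega)\le E(\xi)+2\bar s\,P(\xi).
\end{equation}

\emph{Step 3: making room for it.} Along a given map $\Phi$, the function $P$ could be much larger than $m$. To deal with this we increase the weight of the $n$-th particle gradually. For $0\le s\le\bar s$, let $q_n=1+s$ and $q_i=1$ for $i\ne n$, and put $E^s=E_q+(q_n^2-1)C_1$. Then
$$E^0=E,\qquad E^s\ge E+2sP,\qquad0\le\pa_sE^s\le2(1+\bar s)P .$$
By Lemma \ref{growth}(c) there is $C_2=C_2(\Om)$ such that $\pa_sE^s\le C_2m$ wherever $|\nabla E^s|\le1$.

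Let $\Phi\in\mathcal F_n$ and $b=\max E\circ\Phi+C_2\bar sm$. The set $\{(s,\xi):E^s(\xi)\le b+1\}$ is compact. Let $\Lambda$ be the maximum of $\pa_sE^s$ on it, and solve
$$\xi'(s)=-\Lambda\nabla E^s(\xi(s)),\qquad\xi(0)=\Phi(\theta),\qquad\theta\in\mathbb T^{n-1}.$$
As long as the solution stays in that set,
$$\frac d{ds}E^s(\xi(s))=\pa_sE^s-\Lambda|\nabla E^s|^2\le C_2m,$$
whether $|\nabla E^s|\le1$ or not. So the solution exists up to $s=\bar s$. The map $\Psi(\theta)=\xi(\bar s)$ belongs to $\mathcal F_n$ and satisfies $E^{\bar s}\circ\Psi\le b$.

Finally define $\Phi^+(\theta,\omega)=\Psi(\theta)^\omega$. Then $\Theta_{n+1}\circ\Phi^+=(\Theta_n\circ\Psi)\times\mathrm{id}$, so $\Phi^+\in\mathcal F_{n+1}$. By \eqref{satellite}, $E\circ\Phi^+\le E^{\bar s}\circ\Psi\le b$. Hence $\beta_{n+1}\le\beta_n+C_2\bar sm$.
\end{proof}

Given $\beta\in[\beta_1,\beta_m]$, the first $n$ with $\beta_n\ge\beta$ satisfies
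\begin{equation}\label{dense}
\beta\le\beta_n\le\beta+Cm .
\end{equation}

\subsection{Proof of Theorems \ref{main} and \ref{count} completed}
Take a product of one-dimensional cut-off functions of the quantities which define $\mathcal A$. This gives a smooth function $\chi$, compactly supported in $\mathcal A$, with $0\le\chi\le1$ and $|\nabla\chi|\lesssim1$, which equals $1$ near the set
$$\mathcal A'=\big\{|\xi_i-\xi_j|\ge3L^{-3}\ (i\ne j),\ \ \dist(\xi_i,\pa\Om)\ge3L^{-3},\ \ h_i\le(1-2\sigma)L\big\}.$$
Define $\tilde E=E+\chi\,(F-E)$ on $\mathcal C_m$. By Proposition \ref{reduced}, $|\tilde E-E|+|\nabla\tilde E-\nabla E|\le1$ for small $\la$. The function $\tilde E$ is $C^1$ and has compact sublevel sets. By the deformation lemma, its min-max values $\tilde\beta_n$ over $\mathcal F_n$ are critical values, and $|\tilde\beta_n-\beta_n|\le1$.

Every critical point $\xi$ of $\tilde E$ is almost critical for $E$. Since $m\le|\Om|L$, Lemma \ref{growth}(c) shows that it satisfies the distance conditions of $\mathcal A'$. Therefore, by Proposition \ref{reduced},
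\begin{equation}\label{criterion}
\nabla\tilde E(\xi)=0\ \text{ and }\ \max_ih_i(\xi)\le(1-2\sigma)L\quad\Longrightarrow\quad u_\xi\text{ solves \eqref{pb}}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{ladder} and \eqref{dense}, we can choose $n=n(m)$ with $\beta_n=(\en+o(1))m^2$. The numbers $\beta_n$ are critical values of $E$, so Lemma \ref{partlim} shows that $\mathcal S_\en\ne\emptyset$. Choose $\sigma>0$ such that $\kappa\le(1-3\sigma)\kappa(\mu)$ for all $\mu\in\mathcal S_\en$. Let $m=\lfloor\kappa L/8\pi\rfloor$, and let $\xi$ be a critical point of $\tilde E$ at the level $\tilde\beta_{n(m)}$.

By Lemma \ref{partlim}, every sequence $\la\to0$ has a subsequence along which $\mu_m\rightharpoonup\mu\in\mathcal S_\en$ and
$$\limsup\ \max_i\frac{h_i}L\le\kappa\max U_\mu\le1-3\sigma .$$
So \eqref{criterion} applies for all small $\la$, and $u_\la=u_\xi$ is a solution with $m$ interior spikes. By \eqref{dens}, $\la e^{u_\la}/8\pi m\rightharpoonup\mu$ along the subsequence, which gives both limits. The last assertion follows from \eqref{decomp} and \eqref{curvemass}, since $\Gamma_0=\emptyset$.
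\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Take $\sigma=\eta/3$, and let $\xi$ minimize $\tilde E$. Suppose that $\max_ih_i>(1-2\sigma)L$ along a sequence $\la\to0$, for some integers $m$ in the stated range. Since $h_i\le Cm$, we have $m\to\infty$. By Lemma \ref{partlim} and Proposition \ref{ladder}, any limit of $\mu_m$ has energy $\en_0$, so its potential is the constant $1/|\Om|$. Then
$$\max_ih_i=(1+o(1))\frac{8\pi m}{|\Om|}\le(1-3\sigma+o(1))L,$$
a contradiction. So \eqref{criterion} gives the desired solution.

For the last statement take $\sigma=1/4$ and $m_0\le m\le c_0L$, with $m_0$ large and $c_0$ small. Since $h_i\le Cm$, \eqref{criterion} applies to all critical points of $\tilde E$. By \eqref{dense} and Proposition \ref{ladder}, $\tilde E$ has at least $cm$ distinct critical values. They give solutions with distinct values of $J$. Solutions with different $m$ have different masses. Summing over $m$ we obtain at least $cL^2$ solutions.
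\end{proof}

\begin{remark}\label{axis}
Suppose that $\Om$ is symmetric with respect to a line. Then $\tilde E$ is invariant under the reflection in this line. So a minimizer of $\tilde E$ among the configurations on the line is a critical point. For $0<\kappa<\kappa_*$, the proof of Theorem \ref{main} gives solutions for all small $\la$ whose limit measures are carried by the line. These patterns consist of interior segments alone.
\end{remark}

\section{The linear theory}\label{s7}

Let $\mathcal H=L^2(\R^2,\rho_*dy)$, with scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. The operator
$$Tf(y)=-\frac1{2\pi}\int_{\R^2}\ln|y-y'|\,\rho_*(y')f(y')\,dy'$$
is symmetric and Hilbert--Schmidt on $\mathcal H$.

\begin{lemma}\label{model}
We have $(1-T)Z_0=-1$ and $(1-T)Z_k=0$ for $k=1,2$. For all $f\in\mathcal H$,
$$\|f\|\le C\big(\|(1-T)f\|+|\langle f,Z_1\rangle|+|\langle f,Z_2\rangle|\big).$$
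\end{lemma}

\begin{proof}
If $\langle f,1\rangle=0$, we may replace the kernel by $\ln\big(|y-y'|/\sqrt{1+|y|^2}\big)$. As a function of $y'$, this is bounded in $\mathcal H$ uniformly in $y$, and it tends to $0$ in $\mathcal H$ as $|y|\to\infty$. So $Tf$ is bounded, vanishes at infinity and solves $-\Delta(Tf)=\rho_*f$. By Liouville's theorem, $TZ_k=Z_k-Z_k(\infty)$ for $k=0,1,2$, which gives the identities.

If $f=Tf$, then $\langle f,1\rangle=-\langle(1-T)f,Z_0\rangle=0$. So $f$ is a bounded solution of $\Delta f+\rho_*f=0$ which vanishes at infinity. Hence $f$ lies in the span of $Z_1$ and $Z_2$. The inequality follows from the Fredholm alternative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Problem \eqref{lin} is a Fredholm problem of index zero in $C(\overline\Om)\times\R^{2m}$, so it is enough to prove the estimate. We extend $\phi$ and $\psi$ by zero outside $\Om$, and $G$ by zero outside $\Om\times\Om$. Let $\Om_i=(\Om-\xi_i)/\delta_i$ and
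$$f_i(y)=\phi(\xi_i+\delta_iy)+\one_{\Om_i}(y)\sum_kc_{ik}Z_k(y),\qquad\alpha_i=\langle f_i,1\rangle,\qquad A=\max_i\|f_i\|+|c| .$$
Equation \eqref{lin} reads
\begin{equation}\label{rep}
\phi(x)=\psi(x)+\sum_j\int G(x,\xi_j+\delta_jy')\,\rho_*(y')f_j(y')\,dy' .
\end{equation}
Since $\sup_x\int G(x,\cdot)^2\rho_j\lesssim1$, we have $\|\phi\|_\infty\lesssim\|\psi\|_\infty+A$. It remains to bound $A$.

\emph{Step 1: the kernel near the bubbles.} Put $b_{ij}=G(\xi_i,\xi_j)$ for $i\ne j$, and $b_{ii}=H(\xi_i,\xi_i)-\frac1{2\pi}\ln\delta_i$. Then $|b_{ij}|\lesssim1$. Define $e_{ij}$ by
$$G(\xi_i+\delta_iy,\xi_j+\delta_jy')=b_{ij}-\frac{\delta_{ij}}{2\pi}\ln|y-y'|+e_{ij}(y,y').$$
Where $\delta_i|y|\le\ve$ and $\delta_j|y'|\le\ve$, we have $|e_{ij}|\lesssim\ve$. The complement of this set has $\rho_*\otimes\rho_*$-measure $O(\ve^2)$, and the norm of $e_{ij}$ in $L^4(\rho_*\otimes\rho_*)$ is $\tO(1)$. By H\"older's inequality, its norm in $L^2(\rho_*\otimes\rho_*)$ is $\tO(\ve^{1/2})$. So \eqref{rep} becomes
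\begin{equation}\label{system}
(1-T)f_i=\sum_jb_{ij}\alpha_j+\sum_kc_{ik}Z_k+p_i,\qquad p:=\max_i\|p_i\|\lesssim\|\psi\|_\infty+\ve^{1/2}A .
\end{equation}

\emph{Step 2: solving the system.} The interaction between the bubbles enters \eqref{system} only through the constants $\sum_jb_{ij}\alpha_j$, and constants are orthogonal to $Z_0$, $Z_1$ and $Z_2$. We test \eqref{system} against these functions and use Lemma \ref{model}. Testing against $Z_1$ and $Z_2$ gives $|c_{ik}|\le Cp$. Testing against $Z_0$ gives $-\alpha_i=\langle p_i,Z_0\rangle$, so $|\alpha_i|\le Cp$.

Inserting these bounds in \eqref{system}, we get $\|(1-T)f_i\|\lesssim p$. The orthogonality conditions in \eqref{lin} give $|\langle f_i,Z_k\rangle|\le C|c|\lesssim p$ for $k=1,2$. By Lemma \ref{model},
$$A\lesssim p\lesssim\|\psi\|_\infty+\ve^{1/2}A .$$
For small $\la$ the last term is absorbed, and the estimate follows.
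\end{proof}

\end{document}
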